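\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[The Verlinde rule for coinvariants]
{A short proof of the Verlinde rule\\ for the $\wsl$ spaces of coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Kedem, Loktev, Miwa and Mukhin proved that the quotient of an
integrable $\wsl$-module by the images of $e_i$ ($i\ge M$) and $f_i$
($i\ge N$) has the dimension predicted by the Verlinde rule.

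We give a short proof of this theorem. We filter the dual space, inside the
dual module, by the orders of nilpotency of two operators. The graded pieces
are spaces of the same kind with $N$ lowered by one, and they are labeled by
the subintervals of $[0,k]$, where $k$ is the level. The Lie algebra is not
degenerated, and the Verlinde rule for conformal blocks is not used.
\end{abstract}
\maketitle

\section{Introduction}
Write $e_i,h_i,f_i$ ($i\in\Z$) for the loop generators of $\wsl$. Let
$L_{k,l}$ ($0\le l\le k$) be the irreducible integrable module of level
$k\ge1$ and highest weight $l$, with the convention that the generators with
$i<0$ kill the highest weight vector. For $M,N\ge0$, the space of coinvariants
is
$$
L^{(M,N)}_{k,l}=L_{k,l}/\mathfrak a^{(M,N)}L_{k,l},
$$
where the subalgebra $\mathfrak a^{(M,N)}$ is generated by $e_i$ ($i\ge M$)
and $f_i$ ($i\ge N$).

The Verlinde algebra of level $k$ has the basis $\pi_0,\dots,\pi_k$ and the
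product
\begin{equation}\label{FUSION}
\pi_m\pi_r=\sum_{\substack{|m-r|\le s\le\min(m+r,\,2k-m-r)\\
s\equiv m+r\bmod2}}\pi_s .
\end{equation}
Put $\sigma=\pi_0+\dots+\pi_k$ and $\sigma^n=\sum_ld^{(n)}_{k,l}\pi_l$.
Our subject is the equality
\begin{equation}\label{MAIN}
\dim L^{(M,N)}_{k,l}=d^{(M+N)}_{k,l}.
\end{equation}

This is the main theorem of \cite{FKLMM2} (Theorem 5.4.4 there); level one was
treated earlier in \cite{FKLMM1}. In \cite{FKLMM2} the lower bound comes from
the theory of conformal blocks \cite{TUY}. For the upper bound, $\wsl$ is
degenerated to the loop Heisenberg algebra, and $L_{k,l}$ is compared with
several families of Heisenberg modules given by generators and relations.
Their coinvariants, truncated when $M$ or $N$ is zero, satisfy a recursion,
which is then matched with the Verlinde rule by a bijection between two sets
of paths. The later papers \cite{FKLMM3,FJKLM2,FJLM} compute characters, and
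refer to \cite{FKLMM2} for \eqref{MAIN}. We know of no other proof.

Our argument runs as follows. The space dual to
$\bigoplus_lL^{(M,N)}_{k,l}$ consists of the vectors killed by
$\mathfrak a^{(M,N)}$ in the dual module. The last generators which need not
kill such a vector $v$ are
$$
E=e_{M-1},\qquad F=f_{N-1},\qquad H=h_{M+N-1}.
$$
To an interval $[\alpha,\beta]\subset[0,k]$ we attach the subspace
$K_N[\alpha,\beta]$ given by
$E^{\beta+1}v=F^{k-\alpha+1}v=H^{\beta-\alpha+1}v=0$. The interval $[0,k]$
gives the whole space. Apply to $v$ the highest power of $H$ which does not
kill it, and then the highest such power of $F$. This produces an isomorphism
\begin{equation}\label{REC}
\Gr K_N[\alpha,\beta]\;\simeq\;
\bigoplus_{r=\alpha}^{\beta}\ \bigoplus_{c=0}^{k-r}K_{N-1}[c,c+r].
\end{equation}
Thus an interval is replaced by all the intervals whose length belongs to it.
In the Verlinde algebra, this is exactly the effect of multiplying
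$\pi_\alpha+\dots+\pi_\beta$ by $\sigma$, and \eqref{MAIN} follows. The map in
\eqref{REC} is injective by construction. It is surjective because one can
multiply level one vectors, and at level one the invariants are counted by
free fermions.

Several ingredients come from earlier work. The shape of \eqref{REC} is due to
\cite{FKLMM2}: with $(l_1,l_2,l_3)=(\beta,k-\alpha,\beta-\alpha)$, it has the
same index set as the recursion for Heisenberg modules in Theorem 6.1.5 there.
That recursion uses the generators $h_1,f_1$ adjacent to the highest weight
vector, together with a shift automorphism which $\wsl$ does not have. The new
point is that the same pattern occurs at the opposite end, next to
$\mathfrak a^{(M,N)}$, where it holds for $\wsl$ itself. Invariants of the dual
module, and an induction on the last generators, are used in
\cite[Section 2.2]{FJKLM1} in connection with finite dimensionality.
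Our use of products is suggested by the decomposition of paths into level one
paths in \cite[Section 3.3]{FKLMM2}, and by the injectivity of the coproduct,
which is deduced there from \eqref{MAIN}. For products of level one conformal
blocks at generic points, see \cite{SX,RV}.

Apart from textbook properties of integrable modules \cite{K}, we quote only
the relations \eqref{INT} and the level one formulas \eqref{PSI}--\eqref{FK}.
We do not reprove the results of \cite{FKLMM2} on monomial bases or on
Heisenberg modules.

Section 2 contains the notation and some elementary lemmas. The map
\eqref{REC} is constructed in Section 3. In Section 4 we show that it is onto
and obtain \eqref{MAIN}. Section 5 gives two consequences.

\section{Preliminaries}
\subsection{Coinvariants and invariants}
We write $x_i=x\otimes t^i$. The nonzero brackets of the generators are
\begin{gather*}
[e_i,f_j]=h_{i+j}+i\delta_{i+j,0}\,\kappa,\qquad
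[h_i,h_j]=2i\delta_{i+j,0}\,\kappa,\\
[h_i,e_j]=2e_{i+j},\qquad [h_i,f_j]=-2f_{i+j},
\end{gather*}
where $\kappa$ is central. Let $V_{k,l}$ be the irreducible module with
$\kappa=k$ generated by a vector $v_{k,l}$ such that
$\mathfrak a^{(0,1)}v_{k,l}=0$ and $h_0v_{k,l}=lv_{k,l}$. It is graded by
$\deg v_{k,l}=0$, $\deg x_i=-i$. Its graded dual is the module $L_{k,l}$ of
\cite{FKLMM2}, where the central element is normalized as $-\kappa$.

Put $V_k=\bigoplus_{l=0}^kV_{k,l}$. For integers $M,N$ with $M+N\ge0$, set
$$
I_k(M,N)=\{v\in V_k\;;\;e_iv=0\ (i\ge M),\ f_iv=0\ (i\ge N)\}.
$$
If $M+N>0$, then $h_i$ ($i\ge M+N$) also kills this space. For $M,N\ge0$,
the space $I_k(M,N)\cap V_{k,l}$ is the graded dual of $L_{k,l}^{(M,N)}$.

The \emph{order} of an operator $X$ on a vector $v\ne0$ is the largest $m$
with $X^mv\ne0$. The orders of $e_{-1}$ and $f_0$ on $v_{k,l}$ are $k-l$ and
$l$.

\begin{lemma}\label{BASE}
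Let $M\ge0$. The space $I_k(M,1-M)$ has a basis $u_{k,0},\dots,u_{k,k}$ such
that $e_{M-1}$ and $f_{-M}$ have orders $s$ and $k-s$ on $u_{k,s}$. The vector
$u_{k,s}$ lies in $V_{k,k-s}$ if $M$ is even, and in $V_{k,s}$ if $M$ is odd.
\end{lemma}
\begin{proof}
For $M=0$ the space is spanned by the highest weight vectors, and we take
$u_{k,s}=v_{k,k-s}$. To pass from $M$ to $M+1$, twist the action by the
automorphism $e_i\mapsto e_{i+1}$, $f_i\mapsto f_{i-1}$,
$h_i\mapsto h_i+\delta_{i,0}\kappa$. This turns $V_{k,l}$ into $V_{k,k-l}$,
with highest weight vector $f_0^lv_{k,l}$.
\end{proof}

\subsection{Vanishing lemmas}
Put $x(z)=\sum_ix_iz^{-i-1}$. On $V_k$ one has (\cite{LP}, see also \cite{FS})
\begin{equation}\label{INT}
e(z)^{k+1}=f(z)^{k+1}=0.
\end{equation}
We use these relations through the following standard consequence.

\begin{lemma}\label{ADJ}
Let $x$ be $e$ or $f$, and let $v\in V_k$ satisfy $x_iv=0$ for $i>j$. Then
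$x_j^{k+1}v=0$. If $x_j^{m+1}v=0$ with $0\le m\le k$, then
$x_{j-1}^{k-m+1}x_j^mv=0$.
\end{lemma}
\begin{proof}
For $0\le m\le k+1$, the sum of the vectors $x_{i_1}\cdots x_{i_{k+1}}v$ with
$i_1+\dots+i_{k+1}=(k+1)(j-1)+m$ is zero. The $x_i$ commute, so only indices
$\le j$ contribute. Every such monomial other than $x_{j-1}^{k-m+1}x_j^m$ is
divisible by $x_j^{m+1}$, and for $m=k+1$ there is no other monomial.
\end{proof}

For $i+j\ge0$, let $B(i,j)\subset V_k$ be the subspace killed by
$e_p$ ($p>i$), $f_p$ ($p>j$) and $h_p$ ($p>i+j$). The span of these generators
is normalized by $e_i$ and $f_j$, so $e_i$ and $f_j$ preserve $B(i,j)$.
If $i+j>0$, the span also contains $[h_{i+j},e_i]$ and $[h_{i+j},f_j]$. In that
case $h_{i+j}=[e_i,f_j]$ commutes with $e_i$ and $f_j$ on $B(i,j)$.

The sign $\doteq$ means equality up to a nonzero scalar.

\begin{lemma}\label{COMM}
Let $\{X,Y\}=\{e_i,f_j\}$, $Z=h_{i+j}$, $v\in B(i,j)$ and $p,q\ge0$. Assume
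$i+j>0$ in {\rm(i)} and {\rm(ii)}, and $i+j\ge0$ in {\rm(iii)}.
\begin{enumerate}
\item[(i)] If $Xv=0$, then $X^pY^qv\doteq Y^{q-p}Z^pv$ for $p\le q$, and
$X^pY^qv=0$ for $p>q$.
\item[(ii)] If $X^{p+1}v=0$, then $X^{p+q}Y^qv\doteq Z^qX^pv$.
\item[(iii)] If $X^{p+1}v=Y^{q+1}v=0$, then $X^{p+q+1}Y^qv=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i+j>0$, all three statements are read off from the identity
$$
X^pY^q=\sum_{m=0}^{\min(p,q)}m!\binom pm\binom qm\,Y^{q-m}(\pm Z)^mX^{p-m}
\qquad\text{on }B(i,j).
$$
For $i+j=0$, the operators $X,Y$ generate a copy of $\mathfrak{sl}_2$ which
acts locally finitely on $V_k$. So we may assume that $v$ is a weight vector
in an irreducible $\mathfrak{sl}_2$-module of dimension $m+1$. The orders of
$X$ and $Y$ on $v$ add up to $m$. Hence $m\le p+q$, and $X^{p+q+1}$ kills the
module.
\end{proof}

\subsection{Intervals and the Verlinde algebra}
For $0\le\alpha\le\beta\le k$, put
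$\pi_{[\alpha,\beta]}=\pi_\alpha+\pi_{\alpha+1}+\dots+\pi_\beta$.

\begin{lemma}\label{INTERVAL}
We have
$\displaystyle\ \sigma\,\pi_{[\alpha,\beta]}
=\sum_{r=\alpha}^\beta\sum_{c=0}^{k-r}\pi_{[c,c+r]}$.
\end{lemma}
\begin{proof}
The coefficient of $\pi_s$ in $\sigma\pi_r$ is the number of $m$ allowed by
\eqref{FUSION}. The parity condition says that $m=2c+r-s$ with $c\in\Z$. The
inequalities then become $0\le c\le s\le c+r\le k$, and these imply
$0\le m\le k$.
\end{proof}

\section{Recursion for the invariants}
\subsection{The spaces $K_N[\alpha,\beta]$}
In Sections 3 and 4 we fix $M\ge0$ and let $N$ vary. We allow $N$ to be
negative, provided that $n=M+N\ge1$. Put $E=e_{M-1}$, $F=f_{N-1}$ and
$H=h_{n-1}$. For $0\le\alpha\le\beta\le k$, define
$$
K_N[\alpha,\beta]=\{v\in I_k(M,N)\;;\;
E^{\beta+1}v=F^{k-\alpha+1}v=H^{\beta-\alpha+1}v=0\},
$$
where \emph{the condition on $H$ is omitted if $n=1$}. By Lemma \ref{BASE},
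\begin{equation}\label{INIT}
K_{1-M}[\alpha,\beta]=\bigoplus_{s=\alpha}^\beta\C u_{k,s}.
\end{equation}

Let $n\ge2$. From the definitions,
\begin{gather}
I_k(M,N)=B(M,N-1)\cap\ker e_M=B(M-1,N)\cap\ker f_N,\label{B1}\\
I_k(M,N)\cap\ker H=B(M-1,N-1).\label{B2}
\end{gather}
By \eqref{B1}, the operator $H$ preserves $I_k(M,N)$, and Lemma \ref{COMM}(i)
applies to any $v\in I_k(M,N)$ with $(X,Y,Z)$ equal to $(e_M,F,H)$ or
$(f_N,E,H)$. Lemma \ref{ADJ} gives $E^{k+1}v=F^{k+1}v=0$, and then
$H^{k+1}v\doteq e_M^{k+1}F^{k+1}v=0$. Together with \eqref{INIT}, this shows
that
\begin{equation}\label{WHOLE}
K_N[0,k]=I_k(M,N)\qquad(n\ge1).
\end{equation}

\subsection{The filtration}
Let $n\ge2$ and $K=K_N[\alpha,\beta]$. For $0\le a,c\le k$, put
$$
K^{a,c}=\{v\in K\;;\;H^{a+1}v=0,\ F^{c+1}H^av=0\}.
$$
Since $F^{k+1}$ kills $I_k(M,N)$, we have $K^{a,k}=K\cap\ker H^{a+1}$.
Therefore these subspaces increase with $(a,c)$ in the lexicographic order,
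and the last one is $K$. The kernel of $F^cH^a$ on $K^{a,c}$ is the preceding
subspace, or zero if $a=c=0$. So $F^cH^a$ is injective on the corresponding
quotient $\Gr^{a,c}K$.

\begin{proposition}\label{KEY}
Put $r=\min(\beta,k-c)-a$. If $r<\alpha$, then $\Gr^{a,c}K=0$. If
$r\ge\alpha$, we have an injection
\begin{equation}\label{MAP}
F^cH^a:\ \Gr^{a,c}K_N[\alpha,\beta]\longrightarrow K_{N-1}[c,c+r].
\end{equation}
\end{proposition}
\begin{proof}
Let $v\in K^{a,c}$, $w=H^av$ and $u=F^cw$, and suppose that $u\ne0$. We must
show that $r\ge\alpha$ and $u\in K_{N-1}[c,c+r]$.

For every $j\ge0$, Lemma \ref{COMM}(i) and $H^{a+1}v=0$ give
\begin{align}
e_M^aF^{a+j}v&\doteq F^jw,& e_M^{a+1}F^{a+j}v&=0,\label{R1}\\
f_N^aE^{a+j}v&\doteq E^jw,& f_N^{a+1}E^{a+j}v&=0.\label{R2}
\end{align}
By \eqref{R1} with $j=c$, we have $F^{a+c}v\ne0$, so $a+c\le k-\alpha$. Since
$w\ne0$, we have $a\le\beta-\alpha$. Thus $r\ge\alpha$.

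By \eqref{B2}, the vector $w$ lies in $B(M-1,N-1)$, and hence so does $u$.
As $Fu=0$, we get $u\in I_k(M,N-1)$. Lemma \ref{ADJ}, applied to $w$, gives
$f_{N-2}^{k-c+1}u=0$. The remaining conditions are $E^{c+r+1}u=0$ and, if
$n\ge3$, $h_{n-2}^{r+1}u=0$. By Lemma \ref{COMM}(ii) for $w$, with
$(X,Y,Z)=(F,E,h_{n-2})$, it is enough to prove
\begin{equation}\label{GOAL}
E^{c+r+1}F^cw=0,\qquad F^{c+r+1}E^{r+1}w=0.
\end{equation}

Suppose that $r=\beta-a$. By \eqref{R2},
$E^{r+1}w\doteq f_N^aE^{\beta+1}v=0$. This gives the second equality in
\eqref{GOAL}, and the first follows from Lemma \ref{COMM}(iii).

Suppose that $r=k-c-a$. Apply Lemma \ref{ADJ}, with $m=a$, to the vectors
$F^{a+j}v\in B(M,N-1)$ and $E^{a+j}v\in B(M-1,N)$. In view of \eqref{R1} and
\eqref{R2}, the result is
$$
E^{k-a+1}F^jw=0,\qquad F^{k-a+1}E^jw=0\qquad(j\ge0).
$$
This includes \eqref{GOAL}, because $k-a=c+r$.
\end{proof}

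The pair $(c,r)$ determines $a$, and $a\ge0$ means that $r\le\beta$ and
$c+r\le k$. So the targets in \eqref{MAP} are precisely the summands on the
right of \eqref{REC}, each taken once.

\begin{remark}
Proposition \ref{KEY}, Lemma \ref{INTERVAL} and \eqref{INIT} already give
$\dim L^{(M,N)}_{k,l}\le d^{(M+N)}_{k,l}$, by the count in Section
\ref{COUNT}. If one grants the lower bound from conformal blocks, as is done
in \cite{FKLMM2}, the proof ends here. The next two subsections make that
input unnecessary.
\end{remark}

\section{Products of level one invariants}
\subsection{Level one}
Let $\mathcal F=\C[p_1,p_2,\dots][\xi^{\pm1}]$ and
$\Gamma(z)=\exp\sum_{j>0}p_jz^j/j$. Define
$\psi^\pm(z)=\sum_i\psi^\pm_iz^{-i-1}$ by
\begin{equation}\label{PSI}
\psi^\pm(z)\bigl(g(p_1,p_2,\dots)\,\xi^m\bigr)
=z^{\pm m}\,\Gamma(z)^{\pm1}\,g(p_1\mp z^{-1},p_2\mp z^{-2},\dots)\,\xi^{m\pm1}.
\end{equation}
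The boson--fermion correspondence \cite[\S14.10]{K} identifies $\mathcal F$
with the semi-infinite wedge space. This space has a basis indexed by the
subsets of $\Z$ which differ from $\Z_{\le0}$ in finitely many elements, and
$1$ corresponds to $\Z_{\le0}$. The operator $\psi_i^+$ inserts the element
$-i$, and $\psi_i^-$ removes the element $i+1$, with the usual signs. In
particular,
\begin{equation}\label{CLIFF}
[\psi_i^+,\psi_j^-]_+=\delta_{i+j,-1},\qquad[\psi_i^\pm,\psi_j^\pm]_+=0.
\end{equation}
The Frenkel--Kac construction \cite{FK} identifies $V_1=V_{1,0}\oplus V_{1,1}$
with the same space $\mathcal F$. Here $h_0=\xi\,\partial/\partial\xi$,
$h_j=j\,\partial/\partial p_j$ and $h_{-j}=2p_j$ ($j>0$), and the vertex
operators are
\begin{equation}\label{FK}
e(z)=\xi\,\Gamma(z)\,\psi^+(z),\qquad
f(z)=\xi^{-1}\Gamma(z)^{-1}\psi^-(z).
\end{equation}
The following dimension is known from \cite{FKLMM1,FKLMM2}; see \cite{FLT} for
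lattice vertex algebras.

\begin{lemma}\label{ONE}
If $M+N\ge0$, then $\dim I_1(M,N)=2^{M+N}$. Here $M$ may be negative.
\end{lemma}
\begin{proof}
A vector $v$ lies in $I_1(M,N)$ if and only if $z^Me(z)v$ and $z^Nf(z)v$
contain no negative powers of $z$. Since $\Gamma(z)$ is an invertible power
series, this means that $\psi_i^+v=0$ for $i\ge M$ and $\psi_i^-v=0$ for
$i\ge N$. The solutions are spanned by the subsets which contain
$\Z_{\le-M}$ and are contained in $\Z_{\le N}$.
\end{proof}

Put $A_N=I_1(M,N)$ and $C_N=I_1(M-1,N)$. The operators $E^2$ and $F^2$ kill
$A_N$, while $F$ kills $A_{N-1}$ and $E$ kills $C_N$. If $n\ge2$, then $H^2$
kills $A_N$, and $H$ kills both $A_{N-1}$ and $C_N$. Thus, for $k=1$,
$$
K_N[0,1]=A_N,\qquad K_N[1,1]=A_{N-1},\qquad K_N[0,0]=C_N.
$$

\begin{lemma}\label{LIFT}
For $n\ge2$, we have $FC_N=A_{N-2}$ and $HA_N=C_{N-1}$.
\end{lemma}
\begin{proof}
Use Proposition \ref{KEY} with $k=1$. The operators $1,F$ embed the graded
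pieces of $C_N$ in $C_{N-1},A_{N-2}$. The operators $1,F,H$ embed those of
$A_N$ in $A_{N-1},A_{N-2},C_{N-1}$. By Lemma \ref{ONE}, the dimensions add up
in both cases, so all these maps are onto.
\end{proof}

\subsection{Multiplication}
Let $\varphi_{k,l}\in L_{k,l}$ be the functional which takes the coefficient
of $v_{k,l}$. By complete reducibility, there is a homomorphism
\begin{equation}\label{DELTA}
\Delta:L_{k+k',l+l'}\to L_{k,l}\otimes L_{k',l'},\qquad
\varphi_{k+k',l+l'}\mapsto\varphi_{k,l}\otimes\varphi_{k',l'}.
\end{equation}
Its transpose is the Cartan product $V_{k,l}\otimes V_{k',l'}\to
V_{k+k',l+l'}$, for which $\wsl$ acts by derivations. The map
$v\mapsto(x\mapsto\varphi_{k,l}(xv))$ embeds each $V_{k,l}$ in
$U(\mathfrak a^{(0,1)})^*$ and respects products. By the PBW theorem, the
latter algebra is a ring of formal power series. So the product is commutative
and associative, and a product of nonzero vectors of $V_{k,l}$ and $V_{k',l'}$
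is nonzero. A product of subspaces will mean the span of the products of their
elements.

\begin{proposition}\label{ONTO}
For $n\ge1$, we have
\begin{equation}\label{PROD}
K_N[\alpha,\beta]=A_{N-1}^{\alpha}\,A_N^{\beta-\alpha}\,C_N^{k-\beta}.
\end{equation}
For $n\ge2$, the maps \eqref{MAP} are bijective.
\end{proposition}
\begin{proof}
Denote the two sides of \eqref{PROD} by $K$ and $S$. The Leibniz rule gives
$S\subset K$. For the rest we use induction on $n$.

Let $n=1$. Then $u_{1,1}\in A_{N-1}$ and $u_{1,0}\in C_N$. The product
$u_{1,1}^su_{1,0}^{k-s}$ is a nonzero element of $I_k(M,N)$ in the same summand
$V_{k,l}$ as $u_{k,s}$, so it is a multiple of $u_{k,s}$. Hence $S=K$ by
\eqref{INIT}.

Let $n\ge2$, and take $(a,c)$ with $r\ge\alpha$. Note that $a+r\le\beta$ and
$a+r+c\le k$. By induction, $K_{N-1}[c,c+r]$ is spanned by the products
$$
u=x_1\cdots x_c\;y_1\cdots y_a\;g,\qquad
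x_i\in A_{N-2},\quad y_j\in C_{N-1},\quad
g\in A_{N-1}^rC_{N-1}^{k-a-r-c}.
$$
By Lemma \ref{LIFT}, we can write $x_i=F\tilde x_i$ with $\tilde x_i\in C_N$,
and $y_j=H\tilde y_j$ with $\tilde y_j\in A_N$. Put
$$
v=\tilde x_1\cdots\tilde x_c\;\tilde y_1\cdots\tilde y_a\;g
\ \in\ A_{N-1}^rA_N^aC_N^{k-a-r}\ \subset\ S.
$$
The operator $H$ kills $\tilde x_i$, $y_j$ and $g$. Therefore
$H^av=a!\,\tilde x_1\cdots\tilde x_c\,y_1\cdots y_a\,g$ and $H^{a+1}v=0$. The
operator $F$ kills $x_i$, $y_j$ and $g$. Therefore $F^cH^av=a!\,c!\,u$ and
$F^{c+1}H^av=0$. We conclude that $F^cH^a$ maps $S\cap K^{a,c}$ onto
$K_{N-1}[c,c+r]$. Hence \eqref{MAP} is bijective, and $S\cap K^{a,c}$ maps
onto $\Gr^{a,c}K$ for all $(a,c)$, so that $S=K$.
\end{proof}

\subsection{Dimension counting}\label{COUNT}
\begin{theorem}\label{THM}
For all $k\ge1$, $0\le l\le k$ and $M,N\ge0$,
$$
\dim L^{(M,N)}_{k,l}=d^{(M+N)}_{k,l}.
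$$
\end{theorem}
\begin{proof}
The space $I_k(0,0)$ is the kernel of $f_0$ in $I_k(0,1)$, which is
$\C v_{k,0}$. This settles the case $n=0$. For $n\ge1$, we claim that
$$
\sum_{l=0}^k\dim\bigl(K_N[\alpha,\beta]\cap V_{k,l}\bigr)\,\pi_l
=\pi_k^{M+1}\,\sigma^{n-1}\,\pi_{[\alpha,\beta]}.
$$
For $n=1$ this follows from \eqref{INIT} and Lemma \ref{BASE}, because
$\pi_k\pi_s=\pi_{k-s}$. Propositions \ref{KEY} and \ref{ONTO} give the
isomorphism \eqref{REC}, which respects the summands $V_{k,l}$. So the step
from $n-1$ to $n$ is Lemma \ref{INTERVAL}. Finally, take
$[\alpha,\beta]=[0,k]$, and use \eqref{WHOLE} and $\pi_k\sigma=\sigma$.
\end{proof}

\section{Further results}
Let $M,N\ge0$. For the interval $[0,k]$, formula \eqref{PROD} reads
\begin{equation}\label{GEN}
I_k(M,N)=I_1(M,N)^k,
\end{equation}
and this is also true for $M=N=0$. We use it to recover two more results of
\cite{FKLMM2}.

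\subsection{The coproduct}
\begin{corollary}
The map
$L^{(M,N)}_{k+k',l+l'}\to L^{(M,N)}_{k,l}\otimes L^{(M,N)}_{k',l'}$
induced by \eqref{DELTA} is injective.
\end{corollary}
\begin{proof}
Put $I_{k,l}=I_k(M,N)\cap V_{k,l}$. By \eqref{GEN}, we have
$I_{k,l}=I_{1,1}^{\,l}I_{1,0}^{\,k-l}$. So the transposed map
$I_{k,l}\otimes I_{k',l'}\to I_{k+k',l+l'}$ is onto.
\end{proof}

\subsection{Arbitrary points}
Let $P,Q$ be monic polynomials of degrees $M,N$. Denote by $L_{k,l}(P,Q)$ the
quotient of $L_{k,l}$ by the images of $e\otimes P\C[t]$ and $f\otimes Q\C[t]$.

\begin{corollary}
For all such $P$ and $Q$, we have $\dim L_{k,l}(P,Q)=d^{(M+N)}_{k,l}$.
\end{corollary}
\begin{proof}
Let $\widehat I_k$ be the subspace killed by $e\otimes P\C[t]$ and
$f\otimes Q\C[t]$ in the completion of $V_k$ with respect to the degree. It is
the full dual of $\bigoplus_lL_{k,l}(P,Q)$. Let $\ini\widehat I_k$ be the span
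of the lowest homogeneous components of its elements. The leading terms of $P$
and $Q$ lower the degree the most, so $\ini\widehat I_k\subset I_k(M,N)$.
Passing to lowest components preserves the dimension in each summand. By
Theorem \ref{THM}, it suffices to show that this inclusion is an equality.
Since $\ini\widehat I_k\supset(\ini\widehat I_1)^k$, formula \eqref{GEN}
reduces this to $k=1$.

For $\phi=\sum_i\phi_it^i\in\C((t^{-1}))$, the operators
$\psi^\pm[\phi]=\sum_i\phi_i\psi_i^\pm$ are defined on
$\C[[p_1,p_2,\dots]][\xi^{\pm1}]$. Consider the $2^{M+N}$ vectors
$$
\prod_{i\in S}\psi^+[t^i/Q]\,\prod_{j\in T}\psi^-[t^j/P]\cdot1,\qquad
S\subset\{0,\dots,N-1\},\quad T\subset\{0,\dots,M-1\}.
$$
By \eqref{CLIFF}, $\psi^+[\phi]$ and $\psi^-[\phi']$ anticommute when
$\phi\phi'$ is a polynomial. Also $\psi^\pm[\phi]\cdot1=0$ when $\phi$ is a
polynomial. So these vectors are killed by $\psi^+[P\C[t]]$ and
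$\psi^-[Q\C[t]]$. Writing $\Gamma(z)=\sum_{j\ge0}\gamma_jz^j$, we have
$e\otimes\phi=\xi\sum_j\gamma_j\psi^+[t^j\phi]$ by \eqref{FK}, and similarly
for $f$. Hence the vectors lie in $\widehat I_1$. Their lowest components
$\prod_{i\in S}\psi^+_{i-N}\prod_{j\in T}\psi^-_{j-M}\cdot1$ are linearly
independent, and so they span $I_1(M,N)$ by Lemma \ref{ONE}.
\end{proof}

\end{document}
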